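# A short proof that prismatic crystals are $p$-connections, given a Frobenius lift modulo $p^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a closed subscheme of the special fibre of a smooth formal scheme $Y$ over a crystalline prism, and suppose that Frobenius lifts to $Y$ modulo $p^2$. For Koszul-regular $X\subset Y$, J. Yu identified prismatic crystals on $X$ with quasi-nilpotent $p$-connections on a prismatic envelope, and their cohomology with de Rham cohomology. We give a short proof that works for every closed subscheme. It rests on one lemma: a map that commutes with Frobenius modulo $p^2$ has a universal correction that commutes with Frobenius exactly, and this correction is defined over a divided power polynomial ring.

## 1. Introduction

### Statement

Let $A$ be a crystalline prism, that is, a $p$-complete $p$-torsion-free ring with a Frobenius lift $\phi$. Fix:

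- a smooth $p$-adic formal $A$-scheme $Y$;
- a lift $F$ of the absolute Frobenius to $Y/p^2$, compatible with $\phi$ on $A$;
- any closed subscheme $X\subset Y/p$.

Write $X_\Delta$ for the prismatic site of $X$ over $A$. Let $\nu$ be the projection from its topos to $X_\tau$, where $\tau$ is the Zariski or the étale topology. We pull back $\mathcal O_Y$ and $\Omega^j=\Omega^j_{Y/A}$ to $X_\tau$ and $X_\Delta$ without changing notation. Tensor products with $\Omega^j$ are over $\mathcal O_Y$.

A *chart* is an étale map $\operatorname{Spf}R\to Y$, together with étale coordinates $t_1,\dots,t_\ell\in R$ over $A$ and a Frobenius lift $\phi$ on $R$ that is compatible with $A$ and induces $F$ modulo $p^2$. To describe Zariski sheaves we use only charts that are open in $Y$. Given a chart, put
$$U=X\times_Y\operatorname{Spf}R=\operatorname{Spec}R/I,\qquad \delta(x)=\frac{\phi(x)-x^p}{p}.$$
The *prismatic envelope* $P$ of the chart is the $p$-completion of the smallest $\delta$-stable subring of $R[1/p]$ containing $R$ and $I/p=\{x/p:x\in I\}$.

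**Theorem.**

1. *There is a sheaf $\mathcal P=\Delta_Y(X)$ of $\mathcal O_Y$-algebras on $X_\tau$, canonically attached to $(X,Y,F)$, with $\mathcal P(U)=P$ for every chart. It carries a canonical continuous derivation $p\mathrm d:\mathcal P\to\mathcal P\otimes\Omega^1$ extending $p$ times the exterior derivative.*
2. *There is a canonical rank-preserving equivalence between crystals in finite projective modules on $X_\Delta$ and integrable, topologically quasi-nilpotent $p$-connections over $\mathcal P$.*
3. *If the crystal $\mathcal H$ corresponds to $(\mathcal M,\nabla)$, there is a canonical isomorphism $R\nu_*\mathcal H\simeq \mathrm{DR}(\mathcal M,\nabla)$ in the derived category, natural in $\mathcal H$.*

The objects in (2) are $\mathcal P$-modules $\mathcal M$ with an additive map $\nabla:\mathcal M\to\mathcal M\otimes\Omega^1$ satisfying $\nabla(am)=a\nabla m+m\otimes p\mathrm d(a)$, such that the following hold on each chart of some cover of $X$.

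- We have $\mathcal M|_U=\mathcal P\otimes_PM$ for a finite projective $P$-module $M$. The rank of $\mathcal M$ means the rank of $M$.
- Writing $\nabla=\sum_i\nabla_i\,\mathrm dt_i$, the operators $\nabla_i$ commute.
- For each $m\in M$, we have $\nabla^\alpha m\to0$ $p$-adically as $|\alpha|\to\infty$, where $\alpha\in\mathbb N^\ell$.

The complex $\mathrm{DR}(\mathcal M,\nabla)$ is $\mathcal M\otimes\Omega^\bullet$, with differential $m\otimes\omega\mapsto\nabla m\wedge\omega+m\otimes p\,\mathrm d\omega$.

### Previous results

Ogus [Og], following a suggestion of Bhatt, proved the theorem for smooth $X$ when Frobenius lifts to $Y$ itself. Tian [Ti] obtained the local statement modulo $p$ for smooth $X$. Wang [Wa] showed that a lift modulo $p^2$ suffices when $X=Y/p$, and also treated crystals modulo $p^n$.

The best previous result is the main theorem of Yu [Yu, Theorem 1.1]. It is the theorem above for $X$ separated, of finite type, and Koszul-regularly embedded. I know of no other proof in that generality. For stack-theoretic treatments of related correspondences, see [Te] and [Bh].

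### What is new

Wang and Yu choose local Frobenius lifts, prove a local theorem, show that every construction is independent of the lifts, and glue. We instead define one sheaf $\mathbb L$ on $X_\Delta$ directly from $F$, and put
$$\mathcal P=\nu_*\mathbb L,\qquad \mathcal M=\nu_*(\mathcal H\otimes\mathbb L).$$
These objects involve no choices, and Lemma 2 computes them on every chart. The following table compares the two proofs.

| Step in [Yu] | Here |
|---|---|
| Independence of the envelope from $\phi$, by nested inductions on $\delta^n(x/p)$ (§2.2) | Automatic |
| Computation of the self-product of the envelope (§2.3) | Lemma 2 |
| Extension of $p\mathrm d$, by a double induction (§3) | Push forward $\partial/\partial y_i$ |
| Covering property, using derived prismatic cohomology and the Hodge–Tate comparison (§3.2) | Adjoin $p$-th roots modulo $p$ |
| Stratifications and independence of coordinates (§§3.1–3.4) | Lemma 5 |
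| Čech–de Rham bicomplex (§3.5) | One acyclic resolution |
| Gluing of rings, modules and quasi-isomorphisms (§4) | Not needed |

The hypotheses of regularity, separatedness and finite type also disappear. For arbitrary $X$ the theorem concerns the ordinary prismatic site, and we make no claim about derived prismatic cohomology.

Beyond general sheaf theory, the proof uses only étale lifting and faithfully flat descent. It quotes no result of [Og], [Ti], [Wa] or [Yu], but it borrows several ideas.

- Resolving a crystal by a linearized de Rham complex is Grothendieck's method [BO, §6], used for prisms in [Og].
- Defining both functors through a single sheaf with connection follows [OV].
- Tian [Ti] puts a Frobenius lift on a divided power ring to study the self-product of a smooth prism. Related products are computed in [Og] and [Wa].
- Flat-local existence of Frobenius-compatible lifts appears in [Og] and [Ti].

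The new observation is that Tian's construction works over any prism, starting from a map that commutes with Frobenius only modulo $p^2$. In that form it makes the independence and gluing arguments unnecessary.

## 2. Conventions and standard facts

Unless stated otherwise, algebras are $p$-complete and $p$-torsion-free. Additive maps are automatically $p$-adically continuous. A *prism* is an $A$-algebra with a Frobenius lift $\phi$ compatible with that of $A$.

An object of $X_\Delta$ is a prism $B$ with an $A$-morphism $\operatorname{Spec}B/p\to X$. We write arrows in the direction of ring maps. A finite family $B\to B_k$ is a cover if $B/p\to\prod B_k/p$ is faithfully flat. The structure sheaf is $\mathcal O(B)=B$. A *crystal* is an $\mathcal O$-module $\mathcal H$ such that each $\mathcal H(B)$ is finite projective and $B'\otimes_B\mathcal H(B)\cong\mathcal H(B')$ for each arrow $B\to B'$.

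We have $\nu_*\mathcal F(U)=\Gamma(U_\Delta,\mathcal F)$, and $R^i\nu_*\mathcal F$ is the sheafification of $U\mapsto H^i(U_\Delta,\mathcal F)$; see [BS1, §4]. We use three basic facts.

**(E) Étale lifting.** Let $R$ have étale coordinates $t_i$, and let $S$ be a $p$-complete $A$-algebra, possibly with torsion. The $A$-maps $R\to S$ lifting a given $A$-map $R\to S/p$ correspond bijectively to the lifts of the images of the $t_i$. Twisting the $A$-structure of $S$ gives the same statement for $\phi$-semilinear maps.

In particular $F$, which extends uniquely to étale $Y/p^2$-schemes, lifts to any such $R$ étale over $Y$. Étale algebras lift along surjections of rings [St, Tag 04D1], so every object of $X_\tau$ is covered by charts.

**(D) Descent.** Crystals are the same as finite locally free $\mathcal O$-modules. A crystal $\mathcal H$ has $H^i(B,\mathcal H)=0$ for every object $B$ and every $i>0$. This is faithfully flat descent applied modulo each $p^n$; compare [BS1, Corollary 3.12] and [BS2, Proposition 2.7].

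**(P) The envelope.** The envelope $P$ is an object of $U_\Delta$. Morphisms $P\to C$ in $U_\Delta$ correspond to the $A$-maps $R\to C$ that commute with $\phi$ and lift $R\to R/I\to C/p$. Any ring map or derivation from $P$ to a $p$-complete $p$-torsion-free target is determined by its restriction to $R$. These assertions are immediate from the definition of $P$.

Finally, write $y^{[n]}=y^n/n!$. For an algebra $S$, put
$$J(S)=\{y\in S: y^{[n]}\in S\text{ for all }n\}.$$
This is an ideal containing $p$, functorial in $S$. Let $B\langle y\rangle=B\langle y_1,\dots,y_\ell\rangle$ be the ring of series $\sum_\alpha b_\alpha y^{[\alpha]}$ with $b_\alpha\to0$ in $B$. The $B$-algebra maps $B\langle y\rangle\to S$ correspond to the elements of $J(S)^\ell$. For $n\ge1$,
$$p^{[n]}\in p\mathbb Z_p,\qquad (y_i^{[n]})^p=\frac{(np)!}{(n!)^p}\,y_i^{[np]}\in pB\langle y\rangle. \tag{1}$$

## 3. Admissible lifts

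Let $B\in X_\Delta$ and let $S$ be a $B$-algebra. A *lift in $S$* is an $A$-morphism $\operatorname{Spf}S\to Y$ whose reduction modulo $p$ is the given map $\operatorname{Spec}S/p\to X\subset Y$. A lift in $B$ is *admissible* if it intertwines $\phi$ and $F$ modulo $p^2$.

Suppose $B\in U_\Delta$ for a chart. By étaleness, lifts in $S$ are then the $A$-maps $f:R\to S$ lifting $R\to R/I\to S/p$. Admissibility reads $\phi f\equiv f\phi\pmod{p^2}$.

Any two lifts $f,f':R\to S$ agree modulo $p$. Since $\phi(x)=x^p+p\delta(x)$, it follows that
$$f\phi\equiv f'\phi\pmod{p^2}. \tag{2}$$
Hence, if $S=B$ and $f'(x)=f(x)+py$, then
$$(\phi f'-f'\phi)(x)\equiv(\phi f-f\phi)(x)+p\,y^p\pmod{p^2}. \tag{3}$$

Call $B$ *small* if it has an admissible lift and $\operatorname{Spec}B/p\to X$ factors through a chart.

**Lemma 1.** *(a) Any two admissible lifts in a small $B$ agree modulo $pJ(B)$.*

*(b) Every object of $X_\Delta$ has a cover by small objects.*

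The proof includes the arguments for two elementary facts about $\delta$-rings, [BS1, Lemmas 2.35 and 2.11].

*Proof.* (a) By (3), it suffices to show that $y^p\in pB$ implies $y\in J(B)$. The hypothesis is equivalent to $\phi(y)\in pB$. It is inherited by $\gamma(y)=y^p/p$, because $\phi(\gamma(y))=\phi(y)^p/p\in pB$. So all iterates $\gamma^k(y)$ lie in $B$. If $n=\sum a_kp^k$ in base $p$, then $y^{[n]}$ is a $p$-adic unit times $\prod_k\gamma^k(y)^{a_k}$, so it lies in $B$.

(b) We first show that any $e\in B$ becomes a $p$-th power modulo $p$ in some cover. Let $T=\mathbb Z[x_0,x_1,\dots]$ with $\phi(x_n)=x_n^p+px_{n+1}$. The map $T\to B$ given by $x_n\mapsto\delta^n(e)$ commutes with $\phi$. Put
$$B'=(B\otimes_{T,\phi}T)^\wedge_p,$$
with Frobenius lift $\phi\otimes\phi$. Modulo $p$, the map $\phi:T\to T$ makes its target a free module on the monomials with all exponents less than $p$. As $T$ is torsion-free, the same holds modulo each $p^n$. So $B'$ is the completed free $B$-module on these monomials, and $B\to B'$ is a cover. In $B'$ we have $e=\phi(1\otimes x_0)\equiv(1\otimes x_0)^p\pmod p$.

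Now let $B$ be any object. Completed localizations of $B$ are prisms, so after a Zariski cover we may assume $B\in U_\Delta$ for a chart. Choose a lift $f$ by (E), and write $(f\phi-\phi f)(t_i)=pe_i$. After a further cover, $e_i\equiv y_i^p\pmod p$ for some $y_i\in B$. Let $f'$ be the lift with $f'(t_i)=f(t_i)+py_i$. By (3), the maps $\phi f'$ and $f'\phi$ agree modulo $p^2$ on the $t_i$. They agree modulo $p$ on all of $R$, so $f'$ is admissible by (E). ∎

If $B$ is small and $B\to B'$ is an arrow, then $B'$ is small. Together with Lemma 1(b), this shows that sheaves on $X_\Delta$ are the same as sheaves on its small objects.

## 4. The sheaf $\mathbb L$

Let $B$ be small, with admissible lift $f$. Consider the functor on $B$-algebras
$$S\longmapsto\{\text{lifts in }S\text{ that agree with }f\text{ modulo }pJ(S)\}.$$
By Lemma 1(a), it does not depend on $f$. In a chart, (E) applied to $S$ and to $S/pJ(S)$ identifies this set with $J(S)^\ell$, through $t_i\mapsto f(t_i)+py_i$. The functor is therefore represented by a $B$-algebra $\mathbb L(B)$ with a universal lift $g$. In any chart,
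$$\mathbb L(B)=B\langle y_1,\dots,y_\ell\rangle,\qquad g(t_i)=f(t_i)+py_i. \tag{4}$$

By its definition, $\mathbb L$ is a presheaf of $\mathcal O$-algebras on the small objects that depends only on $(X,Y,F)$. It is also an $\mathcal O_Y$-algebra through $g$.

**Lemma 2 (key lemma).** *Fix a chart, and let $B\in U_\Delta$ be small. The Frobenius lift of $B$ extends to a Frobenius lift of $\mathbb L(B)$ for which $g:R\to\mathbb L(B)$ commutes with $\phi$. The resulting prism is the coproduct of $B$ and $P$ in $U_\Delta$, naturally in $B$.*

*Proof.* Write $L=B\langle y\rangle$ as in (4). By (2) and the admissibility of $f$,
$$g\phi(t_i)\equiv f\phi(t_i)\equiv\phi f(t_i)\pmod{p^2L}.$$
Since $pL\subset J(L)$, we can extend $\phi$ from $B$ to $L$ by setting
$$\phi(y_i)=\frac{g\phi(t_i)-\phi f(t_i)}{p}\in pL.$$
By (1), both $\phi(y_i^{[n]})$ and $(y_i^{[n]})^p$ lie in $pL$ for $n\ge1$. So $\phi$ is a Frobenius lift. The maps $\phi g$ and $g\phi$ agree modulo $p$, and they agree on the $t_i$ by construction. They are equal by (E). By (P), $g$ extends to a morphism $P\to L$ in $U_\Delta$.

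Let $b:B\to C$ and $h:P\to C$ be morphisms in $U_\Delta$. Both $bf$ and $h|_R$ are admissible lifts in $C$, so they agree modulo $pJ(C)$ by Lemma 1(a). By the definition of $L$, there is a unique $B$-algebra map $u:L\to C$ with $ug=h$ on $R$, or equivalently on $P$.

The ring maps $u\phi$ and $\phi u$ agree on $B$ and on $g(R)$. Hence they agree on each $py_i=g(t_i)-f(t_i)$. Since $C$ is $p$-torsion-free and $p$-complete, they agree on $L$. Thus $u$ is a morphism of prisms, and $L$ is the coproduct.

For $B\to B'$, the induced map of coproducts is a $B$-algebra map preserving $g$. It is therefore the transition map $\mathbb L(B)\to\mathbb L(B')$. ∎

**Corollary 3.** *The presheaf $\mathbb L$ is a sheaf. For every crystal $\mathcal H$ and every chart, there are natural isomorphisms*
$$\mathcal H\otimes_{\mathcal O}\mathbb L\cong\mathcal H(P)\otimes_P\mathbb L\quad\text{on }U_\Delta,\qquad R\Gamma(U_\Delta,\mathcal H\otimes_{\mathcal O}\mathbb L)\cong\mathcal H(P). \tag{5}$$
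*In particular, $R^i\nu_*(\mathcal H\otimes_{\mathcal O}\mathbb L)=0$ for $i>0$.*

*Proof.* Let $j$ be the localization morphism of the topos of $U_\Delta$ at the object $P$. For small $B$, Lemma 2 says that $\mathbb L(B)$ represents the product of the sheaves represented by $B$ and $P$. Hence
$$(j_*j^*\mathcal H)(B)=\mathcal H(\mathbb L(B)).$$
Taking $\mathcal H=\mathcal O$ shows that $\mathbb L$ is a sheaf. In general, the crystal property identifies the right side with both $\mathcal H(B)\otimes_B\mathbb L(B)$ and $\mathcal H(P)\otimes_P\mathbb L(B)$. This gives the first isomorphism and shows that $\mathcal H\otimes\mathbb L=j_*j^*\mathcal H$.

For $i>0$, the sheaf $R^ij_*j^*\mathcal H$ is associated with $B\mapsto H^i(\mathbb L(B),\mathcal H)$, which vanishes by (D). Using (D) again,
$$R\Gamma(U_\Delta,\mathcal H\otimes\mathbb L)=R\Gamma(U_\Delta,Rj_*j^*\mathcal H)=R\Gamma(P,\mathcal H)=\mathcal H(P).\qquad∎$$

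**Lemma 4.** *There is a unique $\mathcal O$-linear derivation $D:\mathbb L\to\mathbb L\otimes\Omega^1$ with $D(g(x))=p\,\mathrm dx$ for all local sections $x$ of $\mathcal O_Y$. With the differential $a\otimes\omega\mapsto Da\wedge\omega+a\otimes p\,\mathrm d\omega$, the complex $\mathbb L\otimes\Omega^\bullet$ is a resolution of $\mathcal O$.*

*Proof.* Unique existence and exactness are both local, so we work over a small $B$ and use (4). The condition on $D$ forces $Dy_i=\mathrm dt_i$. By torsion-freeness and continuity it then forces
$$D=\sum_i\partial_i\,\mathrm dt_i,\qquad\text{where }\partial_i=\partial/\partial y_i.$$
Conversely, this $D$ satisfies the condition, since $D\circ g$ and $p\,\mathrm d$ are $A$-linear derivations that agree on the étale coordinates $t_i$.

The value of $\mathbb L\otimes\Omega^\bullet$ on $B$ is the Koszul complex of the commuting operators $\partial_1,\dots,\partial_\ell$ on $B\langle y\rangle$. As $\partial_iy_i^{[n]}=y_i^{[n-1]}$, the operator $\partial_i$ is surjective on $B\langle y_1,\dots,y_i\rangle$ with kernel $B\langle y_1,\dots,y_{i-1}\rangle$. By induction on $\ell$, the complex resolves $B$. ∎

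## 5. Proof of the theorem

### The envelope and the cohomology

Define
$$\mathcal P=\nu_*\mathbb L,\qquad p\mathrm d=\nu_*D.$$
The target of $p\mathrm d$ is $\mathcal P\otimes\Omega^1$, because $\Omega^1$ is finite locally free. Corollary 3 gives $\mathcal P(U)=P$ as an $R$-algebra for every chart. This proves part (1).

For a crystal $\mathcal H$, define
$$\mathbf M(\mathcal H)=\nu_*(\mathcal H\otimes\mathbb L),\qquad\nabla=\nu_*(1\otimes D).$$
The Leibniz rule and integrability are inherited from $D$. By Lemma 4, the complex $\mathcal H\otimes\mathbb L\otimes\Omega^\bullet$ resolves $\mathcal H$. By Corollary 3, its terms are $\nu_*$-acyclic. Therefore
$$R\nu_*\mathcal H\simeq\nu_*(\mathcal H\otimes\mathbb L\otimes\Omega^\bullet)=\mathrm{DR}(\mathbf M(\mathcal H),\nabla).$$
This is part (3). It remains to show that $\mathbf M$ is the equivalence asserted in part (2).

### From crystals to $p$-connections

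Put $\mathcal M=\mathbf M(\mathcal H)$ and fix a chart. Since $\mathcal H(P)$ is finite projective, applying $\nu_*$ to the first isomorphism in (5) gives
$$\mathcal M|_U=\mathcal P\otimes_P\mathcal H(P).$$
The same isomorphism then shows that the adjunction map
$$\mathbb L\otimes_{\mathcal P}\mathcal M\longrightarrow\mathcal H\otimes_{\mathcal O}\mathbb L \tag{6}$$
is an isomorphism. Here and below we omit $\nu^{-1}$ from the notation.

To check quasi-nilpotence, note that $P$ is small, with admissible lift $R\to P$. Evaluating sections at $P$ gives a map
$$\iota:\mathcal H(P)=\mathcal M(U)\longrightarrow(\mathcal H\otimes\mathbb L)(P)=\mathcal H(P)\otimes_PP\langle y\rangle$$
with $\iota\nabla_i=(1\otimes\partial_i)\iota$. By Lemma 2 the target is $\mathcal H(P\sqcup P)$, and $\iota$ is induced by the second coprojection. The codiagonal $P\sqcup P\to P$ gives a retraction $\rho$ of $\iota$. Since $\partial^\alpha a\to0$ for every $a\in P\langle y\rangle$, we obtain
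$$\nabla^\alpha m=\rho\big((1\otimes\partial^\alpha)\,\iota m\big)\longrightarrow0. \tag{7}$$
So $\mathbf M$ takes values in the required category.

### From $p$-connections to crystals

We need one classical lemma. Its proof uses the projector from Katz's proof of Cartier descent [Ka, §5].

**Lemma 5.** *Let $N$ be a finite projective module over $L=B\langle y\rangle$. Let $\nabla_i$ be commuting additive operators on $N$ such that $\nabla_i(an)=\partial_i(a)n+a\nabla_in$ and $\nabla^\alpha n\to0$ for all $a\in L$ and $n\in N$. Then $N^\nabla=\bigcap_i\ker\nabla_i$ is finite projective over $B$, and $L\otimes_BN^\nabla\to N$ is an isomorphism.*

*Proof.* Let $K$ be the kernel of the constant term map $L\to B$, $a\mapsto a(0)$. Put
$$\pi(n)=\sum_\alpha(-1)^{|\alpha|}y^{[\alpha]}\nabla^\alpha n.$$
The sum $\nabla_i\pi(n)$ telescopes to zero. Clearly $\pi$ is the identity on $N^\nabla$, and $\pi(n)\equiv n\pmod{KN}$. In the case $N=L$, $\nabla_i=\partial_i$, these facts give $\pi(a)=a(0)$. In general the Leibniz rule then gives $\pi(an)=a(0)\pi(n)$, so $\pi$ kills $KN$.

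Thus $\pi$ induces an inverse to the projection $N^\nabla\to N/KN$. In particular, $N^\nabla$ is finite projective over $B$.

Now $L\otimes_BN^\nabla\to N$ is a map of finite projective modules that is an isomorphism modulo $K$. By (1), every $a\in K$ satisfies $a^p\in pL$, so $K$ lies in the Jacobson radical of $L$. Nakayama's lemma finishes the proof. ∎

Let $(\mathcal M,\nabla)$ be an integrable, topologically quasi-nilpotent $p$-connection. Equip $\mathbb L\otimes_{\mathcal P}\mathcal M$ with the $\mathcal O$-linear connection
$$\nabla(a\otimes m)=Da\otimes m+a\otimes\nabla m.$$
It is well defined because $\mathcal P\to\mathbb L$ intertwines $p\mathrm d$ and $D$. Set
$$\mathbf H(\mathcal M)=(\mathbb L\otimes_{\mathcal P}\mathcal M)^{\nabla=0}.$$

Take a chart from a cover as in the definition of $(\mathcal M,\nabla)$, so that $\mathcal M|_U=\mathcal P\otimes_PM$. For small $B\in U_\Delta$, the value of $\mathbb L\otimes_{\mathcal P}\mathcal M$ on $B$ is $N=B\langle y\rangle\otimes_PM$. The operators $\nabla_i$ commute on $N$, and
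$$\nabla^\alpha(a\otimes m)=\sum_{\beta\le\alpha}\binom\alpha\beta\,\partial^\beta a\otimes\nabla^{\alpha-\beta}m\longrightarrow0.$$
By Lemma 5, $\mathbf H(\mathcal M)(B)=N^\nabla$ is finite projective and $N=B\langle y\rangle\otimes_BN^\nabla$. For an arrow $B\to B'$, the corresponding module is therefore $B'\langle y\rangle\otimes_BN^\nabla$, whose horizontal part is $B'\otimes_BN^\nabla$.

Hence $\mathbf H(\mathcal M)$ is a finite locally free $\mathcal O$-module, and so a crystal by (D). Moreover, the multiplication map
$$\mathbf H(\mathcal M)\otimes_{\mathcal O}\mathbb L\longrightarrow\mathbb L\otimes_{\mathcal P}\mathcal M \tag{8}$$
is an isomorphism.

### The two functors are inverse

The isomorphisms (6) and (8) are natural and respect the connections by construction. Taking horizontal sections in (6) and using Lemma 4 gives
$$\mathbf H(\mathbf M(\mathcal H))\cong\mathcal H.$$
Applying $\nu_*$ to (8) gives isomorphisms of $p$-connections
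$$\mathbf M(\mathbf H(\mathcal M))\cong\nu_*(\mathbb L\otimes_{\mathcal P}\mathcal M)\cong\mathcal M.$$
The last one holds because $\mathcal M$ is locally a direct summand of a finite free module over $\mathcal P=\nu_*\mathbb L$.

Finally, both functors preserve rank, since $\mathbf M(\mathcal H)(U)=\mathcal H(P)$ and $\mathbf H(\mathcal M)(B)\cong N/KN$. This proves part (2) and completes the proof of the theorem. ∎

## 6. Comparison with Yu's formulation

This section is not used above. It shows that our objects are those of [Yu], and it recovers the additional properties of $\mathcal P$ listed in [Yu, §4.1].

**The objects agree.** Yu's sheaf has value $P$ on each open chart, and its restriction and gluing maps are $R$-algebra maps. Such maps are unique by (P), so his sheaf is $\mathcal P$. The derivations $p\mathrm d$ agree for the same reason.

The retraction $\rho$ in (7) is evaluation at $y=0$. So (7) says that
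$$\iota(m)=\sum_\alpha\nabla^\alpha(m)\otimes y^{[\alpha]},$$
which is Yu's formula defining the $p$-connection on $\mathcal H(P)$.

Yu defines $\mathcal P$ on the Zariski site and states the cohomological comparison on the étale site. Our theorem covers both. The Zariski sheaves $\mathcal P$ and $\mathbf M(\mathcal H)$ are the restrictions of the étale ones, and by part (2) restriction is an equivalence between the two categories of $p$-connections.

**Sections on affine opens.** Work in the Zariski topology. For a chart and $s\in R$, the envelope of $R[1/s]^\wedge_p$ is $P[1/s]^\wedge_p$, by the universal property in (P). It follows that $\mathcal P/p$ is a quasi-coherent $\mathcal O_X$-algebra with value $P/p$ on $U$. Covering by principal opens also shows that $\mathcal P(U)=P$ for any affine open $\operatorname{Spf}R\subset Y$ with a lift of $F$, even if it has no coordinates.

Since $\mathcal P$ is $p$-torsion-free, induction on $n$ gives $(\mathcal P/p^n)(U)=P/p^n$ on charts. Hence $\mathcal P=\varprojlim\mathcal P/p^n$.

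For any affine open $V\subset X$ we have $H^1(V,\mathcal P/p)=0$, so the system $\Gamma(V,\mathcal P/p^n)$ has surjective transition maps. Therefore
$$\Gamma(V,\mathcal P)/p^n=\Gamma(V,\mathcal P/p^n),$$
and $\Gamma(V,\mathcal P)$ is $p$-complete.

Finally, let $s\in\mathcal O_X(V)$, and let $\tilde s\in\Gamma(V,\mathcal P)$ lift its image in $\Gamma(V,\mathcal P/p)$. The map $\Gamma(V,\mathcal P)[1/\tilde s]^\wedge_p\to\Gamma(V_s,\mathcal P)$ is an isomorphism modulo $p$ by quasi-coherence. Both rings are $p$-complete and $p$-torsion-free, so it is an isomorphism.
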